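\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem*{nonumberdefinition}{Definition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}\newcommand{\s}{\mathbb{S}}
\newcommand{\wsec}{\overline{\sec}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\SO}{SO}

\title{Toponogov's Theorem for Weighted Sectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

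\begin{abstract}
We prove a global triangle comparison theorem for manifolds with density and non-negative weighted sectional curvature. It has no error terms, and it is Toponogov's theorem when the density is constant. The main idea is to replace the distance between two points by a convex body in the plane. As applications, we extend the theorems of Hsiang--Kleiner, Grove--Wilking, and Rong to positive weighted curvature with an arbitrary density: in the closed, simply connected case, isometric circle actions in dimension four and two-torus actions in dimension five are equivalent to linear actions on $\s^4$, $\C\pp^2$, or $\s^5$. This answers two questions of Kennard and Wylie for gradient fields. We also obtain a weighted version of Gromov's Betti number theorem.
\end{abstract}

\maketitle

The known obstructions to positive sectional curvature come largely from two sources. One is the second variation formula along a single geodesic, which gives the theorems of Synge and Frankel and Wilking's connectedness lemma. The other is Toponogov's theorem, which gives Gromov's Betti number estimate \cite{Gr} and the theorem of Hsiang and Kleiner \cite{HK} on four-manifolds with circle symmetry.

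Wylie \cite{Wy} and Kennard and Wylie \cite{KW} showed that arguments of the first kind survive on a Riemannian manifold $(M,g)$ with a density $e^{-f}$. The relevant curvature of an orthonormal pair $(V,U)$ is
\[\wsec_f^V(U)=\sec(V,U)+\Hess f(V,V)+df(V)^2.\]
Following \cite{KWY}, we say that $(M,g,f)$ has \emph{positive weighted sectional curvature} if $\wsec_f>0$ on all such pairs. This covers both of the conditions in \cite{KW} when the vector field considered there is a gradient.

Arguments of the second kind have not been available. The classical triangle comparison fails, since $g$ may have planes of negative curvature. Kennard and Wylie single out a substitute for it as the principal missing tool in the subject, and they leave the four- and five-dimensional classification problems open for this reason \cite[Sections 7 and 8]{KW}. Kennard, Wylie, and Yeroshkin \cite{KWY} later found a Hessian comparison for distance functions with respect to the conformal metric $e^{-2f}g$ and used it to classify fixed-point homogeneous actions. Ng \cite{Ng} has recently derived hinge and excess estimates from bounds on such modified Hessians. However, the Hsiang--Kleiner argument is an angle count that leaves no room for an error term.

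In this paper we prove an exact comparison theorem. It uses a whole family of conformal metrics at once.

\begin{nonumberdefinition}
For $\eta=(a,b)\in\R^2\setminus\{0\}$, set $g_\eta=(a^2+b^2e^{-2f})g$, and let $d_\eta$ be the distance function of this metric. The \emph{distance body} of $p,q\in M$ is
\[D(p,q)=\{\xi\in\R^2 \mid \eta\cdot\xi\le d_\eta(p,q)\text{ for all }\eta\}.\]
An \emph{$\eta$--geodesic} is a geodesic $\gamma$ of $g_\eta$. A \emph{development} of $\gamma$ is a plane curve $\xi$ with
\[\xi'=\frac{(a,\,be^{-2f})}{\sqrt{a^2+b^2e^{-2f}}}\,|\gamma'|_g.\]
\end{nonumberdefinition}

\begin{main}[Toponogov's theorem]\label{thm:Toponogov}
Let $(M,g)$ be complete, and let $f$ be a bounded, smooth function with $\wsec_f\ge0$. Let $q\in M$, let $\gamma:[0,\ell]\to M$ be an $\eta$--geodesic, and let $\xi$ be any development of $\gamma$. If
\[\xi(t)\in D(\gamma(t),q)\]
holds for $t=0$ and $t=\ell$, then it holds for all $t\in[0,\ell]$.
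\end{main}

If $f=0$, then $D(p,q)$ is the disc of radius $d(p,q)$ and developments are straight lines, so this is Toponogov's theorem for $\sec\ge0$. The boundedness of $f$ serves only to make the metrics $g_\eta$ complete. It is automatic on closed manifolds, and no bound on $f$ appears in the conclusion. There is also a hinge version (see Corollary \ref{cor:Hinge}).

Our main applications answer Questions 7.4 and 7.5 of \cite{KW} for manifolds with density.

\begin{main}[Circle actions in dimension four]\label{thm:Four}
Let $(M^4,g,f)$ be closed and simply connected with $\wsec_f>0$. Every effective, isometric circle action on $M$ is equivariantly diffeomorphic to a linear action on $\s^4$ or $\C\pp^2$.
\end{main}

\begin{main}[Torus actions in dimension five]\label{thm:Five}
Let $(M^5,g,f)$ be closed and simply connected with $\wsec_f>0$. Every effective, isometric $T^2$--action on $M$ is equivariantly diffeomorphic to a linear action on $\s^5$.
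\end{main}

For $f=0$, Theorem \ref{thm:Four} is due to Hsiang and Kleiner \cite{HK} up to homeomorphism and to Grove and Wilking \cite{GW} as stated. For the unweighted case of Theorem \ref{thm:Five}, see Rong \cite{Ro} and Galaz-Garc\'ia and Searle \cite{GGS}. According to the recent preprints \cite{BH,GFL}, both $\s^2\times\s^2$ and $\s^2\times\s^3$ admit positive sectional curvature, so the symmetry is needed even to determine the manifold.

As a further application, we obtain a Betti number estimate which requires no control on the derivatives of the density.

\begin{main}[Betti number theorem]\label{thm:Betti}
If $(M^n,g,f)$ is closed with $\wsec_f\ge0$, then the sum of the Betti numbers of $M$, over any field, is bounded by a constant depending only on $n$ and $\max f-\min f$.
\end{main}

There are two new ingredients in the proofs. The first is a second variation argument in the metric $g-dz^2-e^{2f}d\sigma^2$ on $M\times\R^2$, whose curvatures on totally null planes are exactly the weighted curvatures of $M$. Varying $\eta$ along with the curve lets us keep the variation field inside a parallel null plane, so that only the curvature term of the index form remains. The second is a replacement for the angle count of Hsiang and Kleiner. A weighted triangle has a family of comparison triangles, and different members of the family use different geodesics, so there is no single angle sum. We instead unfold a tetrahedron into a long strip in the plane and rotate the strip. Once the number of singular orbits is bounded, we follow the branched cover strategy of \cite{GW}.

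\smallskip

Section \ref{sec:Definitions} collects the basic properties of distance bodies. Sections \ref{sec:Variation} and \ref{sec:Toponogov} contain the variation formula and the proof of Theorem \ref{thm:Toponogov}. The strip argument is in Section \ref{sec:Small}. We prove Theorems \ref{thm:Four} and \ref{thm:Five} in Section \ref{sec:Torus} and Theorem \ref{thm:Betti} in Section \ref{sec:Betti}. Section \ref{sec:Future} discusses what remains open, in particular the case of non-gradient fields.

\section{Definitions and motivation}\label{sec:Definitions}

Throughout, $M$ is connected and complete of dimension $n\ge2$, the function $f$ is bounded, and $u=e^f$. Thus
\[\wsec_f^V(U)=\sec(V,U)+\frac{\Hess u(V,V)}{u}.\]
We write $d$ and $\tilde d$ for the distance functions of $g$ and $\tilde g=u^{-2}g$.

\subsection{Distance bodies}
For $\eta=(a,b)$, set $\eta^\sharp=(a,bu^{-2})$. At each point $p\in M$, the formula $\langle\mu,\eta\rangle=\mu\cdot\eta^\sharp$ defines an inner product on $\R^2$. We denote its norm by $|\cdot|$ and its angle by $\angle_p$. In this notation $g_\eta=|\eta|^2g$, and the $g_\eta$--length of a curve $c$ is $L_\eta(c)=\int|\eta||c'|$. All of the metrics $g_\eta$ define the same angles in $M$.

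We parametrize $\eta$--geodesics so that $|\gamma'|=|\eta|$. Developments then satisfy $\xi'=\eta^\sharp$. The \emph{displacement} of an $\eta$--geodesic $\gamma$ is the vector from the initial point to the final point of a development. It equals the gradient at $\eta$ of the function $\nu\mapsto L_\nu(\gamma)$, and its dot product with $\eta$ is $L_\eta(\gamma)$.

A \emph{sign change} is one of the four maps $\tau(a,b)=(\pm a,\pm b)$. Since $g_{\tau\eta}=g_\eta$, an $\eta$--geodesic with displacement $\xi$ is also a $\tau\eta$--geodesic with displacement $\tau\xi$.

\begin{lemma}\label{lem:Bodies}
Let $p\ne q$.
\begin{enumerate}
\item $D(p,q)$ is a compact, convex neighborhood of the origin that is invariant under sign changes. Its boundary meets the axes at $(\pm d(p,q),0)$ and $(0,\pm\tilde d(p,q))$.
\item For each $\xi\in\partial D(p,q)$, there exists $\eta\ne0$ with $\eta\cdot\xi=d_\eta(p,q)$. We call such an $\eta$ \emph{tight} at $\xi$.
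\item If $\eta$ is tight at $\xi$, then $\eta$ is an outer normal to $D(p,q)$ at $\xi$, and every minimal $\eta$--geodesic from $p$ to $q$ has displacement $\xi$. In particular, each coordinate of $\eta$ has the same sign as the corresponding coordinate of $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d_{(a,b)}\ge\max(|a|d,|b|\tilde d)$, with equality if $ab=0$. This gives (1). Part (2) holds because $d_\eta(p,q)$ is continuous and positively homogeneous in $\eta$. For (3), let $c$ be a minimal $\eta$--geodesic. The function $\nu\mapsto L_\nu(c)-\nu\cdot\xi$ is non-negative and vanishes at $\eta$, so its gradient vanishes there.
\end{proof}

These definitions, and the lemma, apply to any complete, locally compact length space with a bounded, continuous function $f$.

\subsection{Weighted curvature as curvature of null planes}
Equip $N=M\times\R^2$ with the metric
\[G=g-dz^2-u^2d\sigma^2\]
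of signature $(n,2)$. Constant vectors $K\in\R^2$ are Killing fields on $N$. Let $\flat$ denote the inverse of $\sharp$. The Euler--Lagrange equations say that $(c,\xi)$ is a geodesic of $G$ if and only if $\eta=(\xi')^\flat$ is constant and $\nabla_{c'}c'=\frac12\nabla|\eta|^2$. By the Jacobi--Maupertuis principle, the null geodesics of $G$ are therefore the pairs consisting of an $\eta$--geodesic and a development of it.

\begin{lemma}\label{lem:Null}
Suppose $P$ and $W$ span a two-plane on which $G$ vanishes identically. Then $G(R(W,P)P,W)$ is a positive multiple of $\wsec_f^V(U)$ for some orthonormal pair $(V,U)$.
\end{lemma}

\begin{proof}
The plane contains no non-zero vector tangent to $M$, so it has a basis of the form $A=V+\partial_z$, $B=U+u^{-1}\partial_\sigma$. Since the plane is null, $(V,U)$ is orthonormal. The field $\partial_z$ is parallel, and the warped product formulas give $R(\partial_\sigma,V)V=-u^{-1}\Hess u(V,V)\partial_\sigma$. As $G(\partial_\sigma,\partial_\sigma)=-u^2$,
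\[G(R(B,A)A,B)=\sec(V,U)+u^{-1}\Hess u(V,V).\]
A change of basis multiplies the left side by the square of the determinant.
\end{proof}

Curvature of degenerate planes was studied in Lorentzian geometry by Harris \cite{Ha}. Local triangle comparison in semi-Riemannian manifolds, under a bound on all planes, is due to Alexander and Bishop \cite{AB}. A closer analogue of Theorem \ref{thm:Toponogov} is Loeper's maximum principle in optimal transport \cite{Lo}, which Kim and McCann \cite{KM} derive from a sign condition on certain null planes in split signature. We do not use these results.

\section{The second variation}\label{sec:Variation}

In this section we prove the local estimate behind all of our results. Fix a non-constant $\mu$--geodesic $c$ from $p$ to $q$ with displacement $\zeta$. Fix also an $\eta$--geodesic $\gamma$ with $\gamma(0)=p$, and let $\xi$ be its development with $\xi(0)=0$. Set
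\[\alpha=\angle(c'(0),\gamma'(0)),\qquad \beta=\angle_p(\mu,\eta),\qquad \kappa=|\mu||\eta|(\cos\alpha-\cos\beta).\]

\begin{lemma}\label{lem:Variation}
There exist a smooth variation $c_s$ of $c$ by curves from $\gamma(s)$ to $q$, a vector $\mu_1\in\R^2$, and a number $\lambda$ such that, with $\mu_s=\mu+s\mu_1$,
\begin{equation}\label{eqn:Variation}
L_{\mu_s}(c_s)-\mu_s\cdot(\zeta-\xi(s))\le-\kappa s+\lambda s^2+o(s^2).
\end{equation}
If $0<\beta<\pi$, they can be chosen so that the following hold.
\begin{enumerate}
\item If $\wsec_f>0$ and $\kappa=0$, then $\lambda<0$.
\item If $\wsec_f\ge0$, then $\lambda\le C|\kappa|$ and $|\mu_1|\le C$. The constant $C$ is uniform over compact sets of data $(c,\mu,\gamma'(0),\eta)$ with $0<\beta<\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift $c$ to a null geodesic $\bar c:[0,\ell]\to N$ from $(p,0)$ to $(q,\zeta)$, and set $P=\bar c'$. Let $\bar\gamma=(\gamma,\xi)$, so that $G(P(0),\bar\gamma'(0))=\kappa$. Given a field $Z$ along $\bar c$ with $Z(0)=\bar\gamma'(0)$ and $Z(\ell)=0$, put $\bar c_s=\exp(sZ)=(c_s,\zeta_s)$. This curve runs from $\bar\gamma(s)$ to $(q,\zeta)$. Using $|\mu_s||c_s'|\le\frac12(|c_s'|^2+|\mu_s|^2)$ and completing the square, we find
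\[L_{\mu_s}(c_s)-\mu_s\cdot(\zeta-\xi(s))\le\frac12\int_0^\ell G(\bar c_s',\bar c_s')\,dt+\frac12\int_0^\ell\left|(\zeta_s')^\flat-\mu_s\right|^2dt.\]
Both integrands vanish at $s=0$. The variation formulas for energy now give \eqref{eqn:Variation}, for any $Z$ and $\mu_1$, with
\begin{equation}\label{eqn:Lambda}
2\lambda=\int_0^\ell\Big(G(Z',Z')-G(R(Z,P)P,Z)+|m_Z-\mu_1|^2\Big)dt.
\end{equation}
Here $m_Z=\partial_s|_{s=0}(\zeta_s')^\flat$. For $K\in\R^2$ we have $G(K,\bar c_s')=-K\cdot(\zeta_s')^\flat$. Since $K$ is a Killing field, differentiating in $s$ gives
\begin{equation}\label{eqn:Momentum}
-K\cdot m_Z=G(K,Z')-G(\nabla_PK,Z).
\end{equation}

Suppose that $0<\beta<\pi$ and $\kappa=0$. Let $W$ be the parallel field along $\bar c$ with $W(0)=\bar\gamma'(0)$. Then $P$ and $W$ span a parallel field of planes on which $G$ vanishes. We look for a field $Z=\chi W+\psi P$ for which $m_Z$ is constant.

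Choose a basis $K_1,K_2$ of $\R^2$ with $G(K_1,P)=0$ and $G(K_2,P)=1$, and set $k_i=G(K_i,W)$. The function $k_1$ has no zeros. Indeed, $K_1^\perp$ has signature $(n,1)$, so it cannot contain both $P$ and $W$. By \eqref{eqn:Momentum}, $m_Z$ is constant if and only if the functions
\[\chi'k_1-\chi k_1'\qquad\text{and}\qquad\chi'k_2-\chi k_2'+\psi'\]
are constant. The first is constant if $\chi$ is the multiple of $k_1(t)\int_t^\ell k_1^{-2}$ with $\chi(0)=1$. We can then choose the value of the second so that the resulting equation for $\psi$ has a solution with $\psi(0)=\psi(\ell)=0$. Take $\mu_1=m_Z$. Since $Z'=\chi'W+\psi'P$ is null, \eqref{eqn:Lambda} reduces to
\[2\lambda=-\int_0^\ell\chi^2\,G(R(W,P)P,W)\,dt.\]
By Lemma \ref{lem:Null}, this proves (1), as well as (2) when $\kappa=0$.

For general $\kappa$, rotate $\gamma'(0)$ to a vector that makes angle $\beta$ with $c'(0)$. This moves it by at most $C|\kappa|$. Construct $Z$ and $\mu_1$ for the rotated vector, and then restore the value of $Z(0)$ by adding $(1-t/\ell)$ times a parallel field. This changes \eqref{eqn:Lambda} by at most $C|\kappa|$, which proves (2).
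\end{proof}

\section{Toponogov's theorem}\label{sec:Toponogov}

To pass from Lemma \ref{lem:Variation} to a global statement, we minimize simultaneously over a point of $\gamma$ and over a suitable line of vectors $\mu$.

\begin{proof}[Proof of Theorem \ref{thm:Toponogov}]
Set $F(t,\mu)=d_\mu(\gamma(t),q)+\mu\cdot\xi(t)$. Since distance bodies are symmetric, we are given that $F\ge0$ for $t\in\{0,\ell\}$, and we must show that $F\ge0$ everywhere. Comparing with the two endpoints by means of the triangle inequality for $d_\mu$, we have
\[F(t,\mu)\ge-\int_0^t\big(|\mu||\eta|-\langle\mu,\eta\rangle\big),\qquad F(t,\mu)\ge-\int_t^\ell\big(|\mu||\eta|+\langle\mu,\eta\rangle\big).\]
In particular, $F\ge0$ when $\mu$ is parallel to $\eta$.

Suppose that $F(\cdot,\mu_0)$ takes a negative value. The line $\mathcal L=\mu_0+\R\eta$ then misses the origin. The two estimates above show that $F(t,\mu_0+r\eta)\ge-C/|r|$ for large $|r|$, uniformly in $t$. Hence $F$ attains a negative minimum $m$ on $[0,\ell]\times\mathcal L$, and the subset $\mathcal S$ on which $F\le m/2$ is compact. On $\mathcal S$ we have $0<t<\ell$. We also have $\gamma(t)\ne q$ there, since otherwise $F(t,\cdot)$ would be affine on $\mathcal L$, and hence non-negative by its behavior at infinity. It follows that the constant in Lemma \ref{lem:Variation}(2) is uniform over all $(t,\mu)\in\mathcal S$ and all minimal $\mu$--geodesics from $\gamma(t)$ to $q$.

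Let $\varphi(t)=\ep e^{Rt}$. For any $R>0$ and all sufficiently small $\ep>0$, the function $F-\varphi$ attains its minimum over $[0,\ell]\times\mathcal L$ at a point $(t_0,\mu)\in\mathcal S$. Let $c$ be a minimal $\mu$--geodesic from $\gamma(t_0)$ to $q$, let $\zeta$ be its displacement, and set $\omega=\zeta+\xi(t_0)$. The function $\nu\mapsto L_\nu(c)+\nu\cdot\xi(t_0)$ has gradient $\omega$ at $\mu$, and its restriction to $\mathcal L$ is minimal there. Therefore $\eta\cdot\omega=0$, and
\[\nu\cdot\omega=\mu\cdot\omega=F(t_0,\mu)\qquad\text{for all }\nu\in\mathcal L.\]
Given $\mu_s=\mu+s\mu_1$ with $s$ small, write $\mu_s=(1+\rho s)\nu_s$, where $\nu_s\in\mathcal L$ and $\rho$ is a fixed linear function of $\mu_1$. By homogeneity,
\begin{equation}\label{eqn:Minimum}
\begin{split}
d_{\mu_s}(\gamma(t_0+s),q)-\mu_s\cdot\big(\omega-\xi(t_0+s)\big)
&=(1+\rho s)\big(F(t_0+s,\nu_s)-F(t_0,\mu)\big)\\
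&\ge(1+\rho s)\big(\varphi(t_0+s)-\varphi(t_0)\big).
\end{split}
\end{equation}
Choose $\mu_1$ as in Lemma \ref{lem:Variation}(2). The left side of \eqref{eqn:Minimum} is then at most $-\kappa s+C|\kappa|s^2+o(s^2)$, for both signs of $s$. Hence $-\kappa=\varphi'(t_0)$ and $\frac12\varphi''(t_0)\le(C+|\rho|)\varphi'(t_0)$. The bounds on $C$ and $\rho$ do not depend on $R$, so this is a contradiction for large $R$.
\end{proof}

\begin{corollary}[Hinge comparison]\label{cor:Hinge}
Assume $\wsec_f\ge0$. Let $p\neq q$, let $\mu$ be tight at $\zeta\in\partial D(p,q)$, and let $c$ be a minimal $\mu$--geodesic from $p$ to $q$. Let $\gamma$ be an $\eta$--geodesic from $p$ to $q'$ with displacement $\xi$. If $\zeta-\xi\in D(q',q)$, then
\[\angle(c'(0),\gamma'(0))\ge\angle_p(\mu,\eta).\]
The inequality is strict if $\wsec_f>0$ and $0<\angle_p(\mu,\eta)<\pi$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:Bodies}, $c$ has displacement $\zeta$. Let $\xi(s)$ be the development of $\gamma$ starting at the origin. Theorem \ref{thm:Toponogov}, applied to $\xi(s)-\zeta$, shows that $\zeta-\xi(s)\in D(\gamma(s),q)$ for all $s$. The left side of \eqref{eqn:Variation} is therefore non-negative for $s\ge0$, so $\kappa\le0$. Under the additional hypotheses, Lemma \ref{lem:Variation}(1) rules out $\kappa=0$.
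\end{proof}

\section{The Hsiang--Kleiner obstruction}\label{sec:Small}

Call a point of an orbit space, or of a branched cover of one, \emph{small} if the three angles between any three directions at that point add up to at most $\pi$. In particular, all angles at a small point are at most $\pi/2$. The next result is the weighted form of the main step in \cite{HK}. We verify its hypothesis in Section \ref{sec:Torus}.

\begin{proposition}\label{pro:Small}
Let $p_1,\dots,p_4$ be distinct points in such a space. Suppose that the conclusion of Corollary \ref{cor:Hinge}, including the strict inequality, holds for minimal geodesics between these points. Then they are not all small.
\end{proposition}

We use Browder's fixed point theorem with a parameter \cite{Br}: if $B\subseteq\R^m$ is compact and convex and $\Psi:[0,L]\times B\to B$ is continuous, then $\{(t,x)\mid\Psi(t,x)=x\}$ has a connected subset that meets both $t=0$ and $t=L$.

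\begin{proof}
Suppose all four points are small. Write $D_{ij}=D(p_i,p_j)$, and let $r_{ij}(\vartheta)$ be the radius of $D_{ij}$ in the direction of polar angle $\vartheta$.

\smallskip
\emph{Step 1. For distinct $i,j,k$, we have $r_{jk}<r_{ij}+r_{ik}$.}

Let $\zeta\in\partial D_{ij}$ and $\xi\in\partial D_{ik}$ point in opposite directions. By Lemma \ref{lem:Bodies}(3), tight vectors at $\zeta$ and $\xi$ have negative inner product at $p_i$. Since no angle at $p_i$ exceeds $\pi/2$, the hinge comparison gives $\zeta-\xi\notin D_{jk}$.

\smallskip
A \emph{fan} at $p_i$ consists of an ordering $j_1,j_2,j_3$ of the other indices and four points $\xi_m\in\partial D_{ij_m}$, where $j_4=j_1$. We require that they have polar angles $\vartheta_m\in\R$ such that
\[0\le\vartheta_{m+1}-\vartheta_m\le\pi\qquad\text{and}\qquad\xi_{m+1}-\xi_m\in D_{j_mj_{m+1}}\qquad(m=1,2,3).\]
The \emph{aperture} of the fan is $\vartheta_4-\vartheta_1$.

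\smallskip
\emph{Step 2. If a fan has $\xi_4=\tau\xi_1$ for a sign change $\tau$, then its aperture is less than $\pi$.}

Suppose the aperture is at least $\pi$. If it equals $\pi$, we may take $\tau=-\mathrm{id}$. Choose $\eta_m$ tight at $\xi_m$ and minimal $\eta_m$--geodesics $\gamma_m$ from $p_i$ to $p_{j_m}$. We may arrange that $\eta_4=\tau\eta_1$ and $\gamma_4=\gamma_1$. By the hinge comparison,
\begin{equation}\label{eqn:Fan}
\angle_{p_i}(\eta_m,\eta_{m+1})\le\angle(\gamma_m'(0),\gamma_{m+1}'(0))\le\pi/2.
\end{equation}
Write $\eta_m=(a_m,b_m)$, and let $\beta_m$ be the polar angle of $(a_m,b_m/u(p_i))$. By Lemma \ref{lem:Bodies}(3), we can take $\beta_m=\vartheta_m$ if $\vartheta_m\in\frac\pi2\Z$, and otherwise take $\beta_m$ in the same component of $\R\setminus\frac\pi2\Z$ as $\vartheta_m$. Then $-\frac\pi2<\beta_{m+1}-\beta_m<\frac{3\pi}2$, so \eqref{eqn:Fan} implies
\[|\beta_{m+1}-\beta_m|=\angle_{p_i}(\eta_m,\eta_{m+1}).\]
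The outer normals of the convex body $D_{ij_1}$ turn monotonically, and $-\eta_1$ is a normal at $-\xi_1$. Hence $\beta_4\ge\beta_1+\pi$. The left sides of \eqref{eqn:Fan} therefore add up to at least $\pi$. One of them lies in $(0,\pi/2]$, and for that one the first inequality is strict. So the angles between $\gamma_1,\gamma_2,\gamma_3$ add up to more than $\pi$, a contradiction.

In particular, no fan has aperture $\pi$. By compactness, there exists $\ep>0$ such that every fan of aperture less than $\pi$ has aperture at most $\pi-\ep$.

\smallskip
\emph{Step 3. Construction of strips.}

Read indices of the points $p_k$ modulo four, and fix a large integer $J$. Given $\vartheta\in\R$ and $(\alpha_2,\dots,\alpha_{J-1})\in B=[0,\pi]^{J-2}$, define a zigzag $x_1,\dots,x_J$ in the plane as follows. Set $x_1=0$, and let $x_{k+1}-x_k$ be the point of $\partial D_{k,k+1}$ with polar angle $\theta_k$, where
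\[\theta_1=\vartheta,\qquad\theta_k=\theta_{k-1}+\pi+(-1)^k\alpha_k.\]
Thus $\alpha_k$ is the angle of the zigzag at $x_k$. Let $1+h_k$ be the length of $x_{k+1}-x_{k-1}$ in the norm with unit ball $D_{k-1,k+1}$. We call the zigzag a \emph{strip} if all of the $h_k$ vanish.

By Step 1, $h_k<0$ if $\alpha_k=0$, and $h_k>0$ if $\alpha_k=\pi$. So strips have $0<\alpha_k<\pi$, and they are exactly the fixed points of the map sending $\alpha$ to the point of $B$ nearest to $\alpha-h$. By Browder's theorem, for every $L$ there is a connected set $\mathcal Z$ of strips on which $\vartheta$ takes all values in $[0,L]$.

\smallskip
\emph{Step 4. Counting angles.}

In a strip, consecutive triangles $x_{k-1}x_kx_{k+1}$ lie on opposite sides of their common edge. For $3\le k\le J-2$, the vectors from $x_k$ to $x_{k-2},x_{k-1},x_{k+1},x_{k+2}$, taken in this order or its reverse, form a fan at $p_k$, because $p_{k-2}=p_{k+2}$. Its aperture is the sum of the three angles of triangles at $x_k$.

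The first and last polar angles of this fan are continuous on $\mathcal Z$, and they differ from $\vartheta$ by at most a constant depending on $J$. If $L$ is large, their sum lies in $2\pi\Z$ somewhere on $\mathcal Z$. There the first and last vectors are mirror images, so the aperture is less than $\pi$ by Step 2. The aperture never equals $\pi$ and $\mathcal Z$ is connected, so it is at most $\pi-\ep$ on all of $\mathcal Z$.

This holds for each $k$. Now take any strip in $\mathcal Z$ and add up the angles of its $J-2$ triangles. All but six of these angles belong to the fans, so
\[(J-2)\pi\le(J-4)(\pi-\ep)+6\pi.\]
Since $\ep$ does not depend on $J$, this is a contradiction.
\end{proof}

\section{Torus actions in dimensions four and five}\label{sec:Torus}

We prove Theorems \ref{thm:Four} and \ref{thm:Five} together. In this section, $M^n$ is closed and simply connected with $\wsec_f>0$, where $n\in\{4,5\}$, and a torus $T$ of rank $n-3$ acts effectively and isometrically. After averaging $u$ over $T$, we may assume that $f$ is invariant \cite[Lemma 3.5]{KW}. Then $T$ acts by isometries of every $g_\eta$.

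\subsection{Fixed-point sets of codimension two}
Suppose that a circle $S\subseteq T$ fixes a submanifold $F$ of codimension two. By \cite[Theorem 1.2]{KWY}, the $S$--action is equivariantly diffeomorphic to a linear action on a compact, rank one symmetric space. This settles the case $n=4$. For $n=5$, we check that the argument of \cite{GS,KWY} respects all of $T$.

Here $S$ acts freely outside $F$. In normal coordinates along $F$, the quotient metric and $f$ are smooth, even functions of $r=d(F,\cdot)$. So $Y=M/S$ is a manifold whose boundary is totally geodesic for both $g$ and $\tilde g$, and it has $\wsec_f>0$ by \cite[Theorem 4.1]{KW}. Let $c$ be a unit-speed, minimal geodesic from an interior point $y$ to $\partial Y$, and let $E$ be a parallel unit normal field along $c$. Vary $c$ along $\tilde g$--geodesics with initial velocity $uE$. The boundary terms in the second variation of length cancel, which leaves $-\int u^2\,\wsec_f^{c'}(E)<0$.

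Thus $r$ initially decreases along any $\tilde g$--geodesic that leaves $y$ at an angle at most $\pi/2$ to $c$. In particular, $r$ has no local minimum along a $\tilde g$--geodesic in the interior of $Y$. Joining $y$ to a maximum point of $r$, we see that this maximum is the only critical point of $r$.

Consequently, $M$ is $T$--equivariantly the union of tubes around $F$ and around a $T$--invariant, free $S$--orbit. If $H$ is the isotropy group of this orbit, then $T=S\times H$, and the second tube is $S\times D^4$ with $H$ acting linearly on $D^4$. The first tube is the disc bundle associated to the principal bundle $S\times\s^3\to\s^3$. Hence $M=\partial(D^2\times D^4)$ with a linear action.

\subsection{The orbit space}
From now on, assume that no circle has a fixed-point set of codimension two, and set $Q=M/T$. Slice representations are faithful and preserve orientation. An isotropy group of rank two would contain a circle of the excluded kind, so there are two types of non-trivial isotropy group $H$.

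If $\dim H=1$, then $H$ acts on the slice $\C^2$ as a subgroup $\{(w_1,w_2)\mid w_1^l=w_2^k\}$ of the standard two-torus, where $k,l\ge1$. We call the orbit a \emph{vertex} of $Q$. Its space of directions is the two-sphere with metric
\begin{equation}\label{eqn:Directions}
dr^2+\frac{\sin^2r\cos^2r}{k^2\cos^2r+l^2\sin^2r}\,d\theta^2,\qquad0\le r\le\frac\pi2.
\end{equation}
The poles correspond to isotropy groups of orders $k$ and $l$ that intersect trivially. For $k=l=1$, this is the round sphere of radius $\frac12$, in which triangles have perimeter at most $\pi$. Larger $k$ and $l$ give smaller metrics, so every vertex is small.

If $H$ is finite, then it is an abelian subgroup of $\SO(3)$. It is not $\Z_2\times\Z_2$, since the orbit would then be a totally geodesic, flat two-torus on which $f$ is constant. So $H=\Z_k$ acts by rotations. These orbits form curves in $Q$ with cone angle $2\pi/k$, which we call \emph{edges}.

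It follows that $Q$ is a closed, simply connected three-manifold, and hence a three-sphere by Perelman's theorem. No edge is a circle. Otherwise its preimage would be a closed, totally geodesic submanifold of dimension $n-2$ with infinite fundamental group, contrary to \cite[Theorem 1.1]{KW}. Since isotropy is constant along an edge, each edge joins two distinct vertices. At most two edges meet at a vertex. Finally, there are at least $n-2$ vertices. This follows from the Euler characteristic if $n=4$ and from \cite[Section 4]{GGS} if $n=5$.

If some edges form a cycle $\Gamma$, let $\widehat Q$ be the universal cover of the two-fold cover of $Q$ branched along $\Gamma$. Pull back $f$ and the metrics $g_\eta$. At a vertex on $\Gamma$, the numbers $k,l\ge2$ in \eqref{eqn:Directions} are halved. So all vertices of $\widehat Q$ are small, as observed in \cite{GW}.

\begin{lemma}\label{lem:Quotient}
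Let $X$ be $Q$ or $\widehat Q$. The conclusion of Corollary \ref{cor:Hinge}, including the strict inequality, holds for minimal geodesics between vertices of $X$.
\end{lemma}

\begin{proof}
Call an edge of $X$ \emph{sharp} if its cone angle is less than $2\pi$. The only other edges are branch edges with isotropy $\Z_2$, near which $X$ is identified with a slice. Over the complement $X_0$ of the vertices and sharp edges, the map $M\to Q$ therefore lifts locally to a Riemannian submersion to $X_0$, for every $g_\eta$. Since shortest curves do not cross cone points of angle less than $2\pi$, the interior of a minimal $\eta$--geodesic lies either in $X_0$ or in a sharp edge.

Let $c$ be a minimal $\mu$--geodesic from a point $p\in X$ to a vertex $q$, and let $\gamma$ be a minimal $\eta$--geodesic starting at $p$. Use the notation of Section \ref{sec:Variation}. We claim that, if $\alpha<\beta$ or $0<\alpha=\beta<\pi$, then there exists $\mu_1$ with
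\begin{equation}\label{eqn:Exit}
d_{\mu_s}(\gamma(s),q)<\mu_s\cdot(\zeta-\xi(s))\qquad\text{for small }s>0.
\end{equation}

Join the directions of $c$ and $\gamma$ by a minimal arc in the space of directions at $p$. The interior of this arc avoids the directions of sharp edges, so it lifts to a great circle arc of length $\alpha$ in the unit sphere of a slice. The endpoints of the lift determine horizontal lifts of $c$ and $\gamma$ to geodesics in $M$ that meet at angle $\alpha$. For these, Lemma \ref{lem:Variation} gives curves $c_s$ making the left side of \eqref{eqn:Variation} negative. Projecting $c_s$ to $Q$ and lifting it to $X$ does not increase its length, so it suffices to find a lift that joins $\gamma(s)$ to $q$. This is an issue only if $X=\widehat Q$.

Note that any lift that stays close to $c$ ends at $q$. If $c$ lies in the branch locus, then every lift starting at $\gamma(s)$ stays close to $c$. Otherwise, the local submersions (or the covering map, away from the branch locus) provide a lift close to $c$. If $\gamma$ lies in the branch locus, this lift starts at $\gamma(s)$, since no other nearby point has the same image in $Q$. In the remaining case, the slice component of $c_s(t)$ is $s\gamma'(0)+tc'(0)+o(s+t)$ for small $s,t\ge0$. As $\alpha<\pi$, its direction stays close to the great circle arc. Near that arc the projection to $X$ is well defined, so again the lift starts at $\gamma(s)$. This proves \eqref{eqn:Exit}.

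Now repeat the proof of Theorem \ref{thm:Toponogov} in $X$ for a minimal geodesic $\gamma$ and a vertex $q$, taking $\varphi=0$. The argument up to \eqref{eqn:Minimum} is valid in a length space. View the two halves of $\gamma$ leaving $\gamma(t_0)$ as an $\eta$--geodesic and a $(-\eta)$--geodesic. Their angles $\beta$ lie in $(0,\pi)$ and add up to $\pi$. Their angles $\alpha$ also add up to $\pi$, because $\gamma$ runs in $X_0$ or along an edge. So $\alpha\le\beta$ for one of the halves, and \eqref{eqn:Exit} contradicts \eqref{eqn:Minimum}. Thus the conclusion of Theorem \ref{thm:Toponogov} holds. The hinge comparison follows from it by applying \eqref{eqn:Exit} at the initial point of $\gamma$.
\end{proof}

\begin{corollary}\label{cor:Unknot}
The space $Q$ has at most three vertices, and its vertices and edges lie on an unknotted circle $\Gamma$.
\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{lem:Quotient} and Proposition \ref{pro:Small}. If there is no cycle, then the vertices and edges form a disjoint union of points and tame arcs. We complete them to an unknotted circle by smooth arcs that leave the vertices radially through the unused poles.

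If there is a cycle $\Gamma$, then $\widehat Q$ also has at most three vertices. Since $\Gamma$ contains at least two, the two-fold branched cover is simply connected, and $Q$ has no vertex off $\Gamma$. By \cite[Theorem C]{GW}, a knot whose two-fold branched cover is simply connected is trivial.
\end{proof}

\subsection{Extending the action}
In dimension four, the proof now concludes as in \cite{GW}. We give an argument that covers both dimensions.

\begin{proof}[Proof of Theorems \ref{thm:Four} and \ref{thm:Five}]
The preimage of each side of the polygon $\Gamma$ is an invariant submanifold of codimension two. Orientations of $Q$ and $\Gamma$ orient its normal bundle. Choose invariant tubular neighborhoods that are linear in the slices at the vertices. Rotation of the normal planes, at speed $1/k$ along a side with isotropy of order $k$, induces a circle action on a solid torus around $\Gamma$ whose non-trivial orbits are meridians. Since $\Gamma$ is unknotted, this action extends freely over the complementary solid torus.

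The generator of this circle action on $Q$ has smooth, $T$--invariant local lifts to $M$, namely the normal rotation fields and any invariant lift over $Q\setminus\Gamma$. Near a vertex, the two rotation fields differ by an action field of $T$. So any two of the local lifts differ by a combination of action fields with smooth, invariant coefficients. Patch them to a field $Z$ using an invariant partition of unity.

The time--$2\pi$ map of $Z$ then has the form $x\mapsto h(x)\cdot x$, where $h:M\to T$ is smooth and is invariant under both $T$ and the flow. Since $M$ is simply connected, $h=\exp(2\pi b)$ for a smooth map $b$ to the Lie algebra of $T$ with the same invariance. Subtracting from $Z_x$ the action field of $b(x)$, we obtain a field whose flow is $2\pi$--periodic and commutes with $T$.

Thus the action extends to a smooth, effective action of $T^{n-2}$. The orbits with isotropy of rank two correspond to the vertices of $Q$, so there are at most three. Now we apply the classification of such actions on closed, simply connected manifolds. By Orlik and Raymond \cite{OR}, a $T^2$--action in dimension four with two or three fixed points is equivariantly diffeomorphic to a linear action on $\s^4$ or $\C\pp^2$. By Oh \cite{Oh}, a $T^3$--action in dimension five with three circle orbits is equivariantly diffeomorphic to a linear action on $\s^5$ (see also \cite{GK}). Restricting to $T$ completes the proof.
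\end{proof}

\section{Gromov's Betti number theorem}\label{sec:Betti}

Assume that $M$ is closed with $\wsec_f\ge0$. Normalize $f$ so that $1\le u\le\Lambda$, where $\log\Lambda=\max f-\min f$. Then $\tilde d\le d\le\Lambda\tilde d$. By Lemma \ref{lem:Bodies}(3), if $(a,b)$ is tight at a point $(z,\sigma)$ with positive coordinates, then
\begin{equation}\label{eqn:Slope}
\sigma/z\le b/a\le\Lambda^2\sigma/z.
\end{equation}
Fix $p\in M$, and set $\ep=1/(6\Lambda^2)$. For $q\ne p$, consider the point $(z,\ep z)\in\partial D(p,q)$ with $z>0$. Lemma \ref{lem:Bodies}(1) implies $\frac12d(p,q)\le z\le d(p,q)$. Choose a tight vector there and a corresponding minimal geodesic from $p$ to $q$, and let $v(q)$ be its initial direction.

\begin{lemma}\label{lem:Critical}
If $q$ is a critical point of $\tilde d(p,\cdot)$ and $d(p,q')\ge10\ep^{-1}d(p,q)$, then
\[\angle(v(q),v(q'))\ge\arctan(\ep/\Lambda).\]
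\end{lemma}

\begin{proof}
Let $z$ and $z'$ correspond to $q$ and $q'$, so that $z'\ge5z/\ep$. Set
\[\zeta=(z',\ep z')-(z,-\ep z).\]
After a sign change, the geodesic to $q$ has displacement $(z,-\ep z)$. By Corollary \ref{cor:Hinge} and \eqref{eqn:Slope}, it therefore suffices to show that $\zeta\in D(q,q')$.

Suppose instead that $t\zeta\in\partial D(q,q')$ with $0<t<1$. Let $\mu$ be tight there, and let $c$ be a minimal $\mu$--geodesic from $q$ to $q'$. Since $q$ is critical, some minimal $\tilde g$--geodesic from $q$ to $p$ makes angle at most $\pi/2$ with $c$. View it as an $\eta$--geodesic for $\eta=(0,-1)$. As $\angle_q(\mu,\eta)>\pi/2$, Corollary \ref{cor:Hinge} shows that $t\zeta+(0,\tilde d(p,q))\notin D(p,q')$. By convexity and symmetry, $\zeta_1=\zeta+(0,\tilde d(p,q))$ also lies outside $D(p,q')$.

We have $\zeta_1=(z',\ep z')+(-z,w)$ with $0<w\le3z$, so $\zeta_1$ has slope at most $2\ep$. Let $\nu=(a,b)$ be tight at the point of $\partial D(p,q')$ in the direction of $\zeta_1$. Then $b\le a/3$ by \eqref{eqn:Slope}, and hence
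\[d_\nu(p,q')<\nu\cdot\zeta_1\le\nu\cdot(z',\ep z')\le d_\nu(p,q'),\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Betti}]
Gromov's argument \cite{Gr} (see also \cite{Ch}) bounds the total Betti number of a closed Riemannian $n$--manifold in terms of $n$ and two constants. One is a doubling constant for the volumes of balls. The other bounds the length of any sequence of critical points of the distance function from a point in which the distances grow by a factor of at least $5/4$. We apply this to $\tilde g$.

Lemma \ref{lem:Critical} and a packing argument in the unit sphere bound the second constant in terms of $n$ and $\Lambda$. For the first, let $\mathcal A(r)$ be the volume element of $g$ in polar coordinates along a minimal geodesic. By the Laplacian comparison of Wylie and Yeroshkin \cite{WY}, the ratio $\mathcal A(r)/\big(u\int_0^ru^{-2}\big)^{n-1}$ is non-increasing. Hence $\mathcal A(2r)\le(2\Lambda^3)^{n-1}\mathcal A(r)$. So $g$, and therefore $\tilde g$, is doubling with a constant depending only on $n$ and $\Lambda$.
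\end{proof}

\section{Future directions}\label{sec:Future}

The definition in \cite{KW} also allows the condition $\sec(V,U)+\frac12(L_Xg)(V,V)>0$ for a vector field $X$ that is not a gradient. The metrics $g_\eta$ have no evident analogue in that case, and our results do not cover it.

\begin{question}
Do Theorems \ref{thm:Four} and \ref{thm:Five} hold for non-gradient fields?
\end{question}

The size of the density plays no role in Theorems \ref{thm:Toponogov}, \ref{thm:Four}, and \ref{thm:Five}, but it does enter the constant in Theorem \ref{thm:Betti}. Removing it would give a topological obstruction in every dimension $n\geq 4$ without any assumption of symmetry.

\begin{question}
Is the total Betti number of a closed $n$--manifold with $\wsec_f\ge0$ bounded in terms of $n$ alone?
\end{question}

\end{document}
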